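\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{Itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Def}[1]{\textbf{#1}}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\LF}{\mathcal{L}}
\newcommand{\UC}{\mathcal{U}}
\newcommand{\FlagM}{\mathscr{F}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Mf}[1]{\widehat{#1}}

\title{Flag Polymatroids and Modular Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{flag polymatroids, nestohedra, submodular functions, generalized
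permutahedra}
\subjclass[2020]{52B12, 52B40, 90C27}

\begin{document}

\begin{abstract}
    Black and Sanyal proved that the base polytope of an underlying flag
    polymatroid is normally equivalent to a nestohedron and is therefore
    simple. We give a short proof: the two polytopes come from submodular
    functions with the same modular pairs. The argument relies only on Edmonds'
    greedy algorithm, and it applies to every strictly increasing and strictly
    concave function of a polymatroid.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The geometry of a matroid $M$ of rank $r$ can be studied through several
polytopes. One of them, due to Borovik, Gelfand, Vince, and White~\cite{BGVW},
records the ordered bases of $M$. It is the \Def{flag matroid polytope}
\[
    \Delta(\FlagM_M) \ = \ \conv\{ r\, e_{b_1} + (r-1)\, e_{b_2} + \cdots +
    e_{b_r} : (b_1,\dots,b_r) \text{ ordered basis of } M \} \, .
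\]
Black and Sanyal~\cite{BS} found a counterpart for an arbitrary polymatroid
$(E,f)$. Its \Def{underlying flag polymatroid} is
\[
    \Mf{f} \ := \ 2f(E) \cdot f - f^2 \, ,
\]
and the base polytope $B_{\Mf{f}}$ parametrizes the paths that the greedy
algorithm can take on the polymatroid polytope $P_f$. Their main theorem
identifies the normal fan of $B_{\Mf{f}}$ with that of a nestohedron in the
sense of Postnikov~\cite{Postnikov} and Feichtner--Sturmfels~\cite{FS}.

\begin{Itheorem}[{\cite[Theorem~3]{BS}}]\label{Ithm:BS}
    For every polymatroid $(E,f)$, the polytope $B_{\Mf{f}}$ is normally
    equivalent to the nestohedron $\Delta(\UC(f))$ of the building set
    \[
        \UC(f) \ := \ \{ E \setminus F : F \text{ flat of } f \} \, .
    \]
    If $f$ is the rank function of a matroid $M$, then so is
    $\Delta(\FlagM_M)$. All of these polytopes are simple.
\end{Itheorem}

The proof in~\cite{BS} passes through two further polytopes. First $B_{\Mf{f}}$
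is identified with a monotone path polytope~\cite{Fiber} of $P_f$. The latter is
compared to the max-slope pivot rule polytope~\cite{Pivot} by following the
greedy algorithm from every vertex of $P_f$. The pivot rule polytope is then
decomposed into simplices, and simplicity is taken from the theory of nested set
complexes. The purpose of this note is to give a proof that needs none of these
steps.

\subsection*{Modular pairs}
Two sets $A,B \subseteq E$ form a modular pair of a submodular function if the
submodular inequality for $A$ and $B$ is an equality. It is well known, and
quickly proved, that the modular pairs determine the normal fan of the base
polytope. Our observation is that for both $B_{\Mf{f}}$ and $\Delta(\UC(f))$ the
modular pairs can be read off directly. In both cases they are the pairs with
\begin{equation}\label{eqn:star}
    f(A \cap B) \ = \ f(A) \quad \text{ or } \quad f(A \cap B) \ = \ f(B) \, .
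    \tag{$*$}
\end{equation}
The same description shows that the flats whose inequalities are tight at a
given point form a chain, which explains why the polytopes are simple. Only the
shape of the parabola $t \mapsto 2f(E)t - t^2$ matters, so we obtain a more
general statement.

\begin{Itheorem}\label{Ithm:concave}
    Let $(E,f)$ be a polymatroid and let $\varphi : [0,f(E)] \to \R$ be strictly
    increasing and strictly concave with $\varphi(0) = 0$. Then $\varphi \circ
    f$ is a polymatroid whose base polytope is simple and normally equivalent to
    $\Delta(\UC(f))$.
\end{Itheorem}

\subsection*{Related work}
The tools we use are standard. Morton, Pachter, Shiu, Sturmfels, and
Wienand~\cite{MPSSW} describe normal fans of base polytopes by faces of the cone
of submodular functions, and Lemma~\ref{lem:same_pairs} is a form of this
correspondence. That increasing concave functions preserve the submodularity of
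monotone functions is classical; see, for example,~\cite{Topkis}. We keep track
of the cases of equality. The uncrossing of tight sets in
Proposition~\ref{prop:simple} goes back to Edmonds~\cite{Edmonds}.

Before~\cite{BS}, Al Ahmadieh, Kummer, and Sorea~\cite{AKS} showed that the base
polytopes of the truncations of an integral polymatroid sum to a simple
polytope. They did so by verifying a general criterion for simplicity of
polymatroid polytopes. Their sum is the case $\varphi(t) = \frac12 t(2f(E)+1-t)$
of Theorem~\ref{Ithm:concave}.

\subsection*{Organization of the paper}
Section~\ref{sec:background} fixes notation and states the greedy algorithm.
Theorems~\ref{Ithm:BS} and~\ref{Ithm:concave} are proved in
Section~\ref{sec:modular}. Section~\ref{sec:paths} is not needed for either of
them. There we recover the normal equivalences of~\cite{BS} for the monotone
path polytope and the pivot rule polytope of $P_f$.

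\section{Background}\label{sec:background}

Throughout, $E$ is a finite set. For $A \subseteq E$ and $x \in \R^E$ we put
$e_A = \sum_{j \in A} e_j$ and $x(A) = \sum_{j \in A} x_j$. Two polytopes in
$\R^E$ are \Def{normally equivalent} if their normal fans coincide. They then
have isomorphic face lattices. The normal fan of a Minkowski sum refines the
normal fan of each summand. Hence two polytopes are normally equivalent if each
is a Minkowski summand of a positive multiple of the other.

\subsection{Submodular functions}
For $g : 2^E \to \R$ with $g(\emptyset) = 0$ and $A,B \subseteq E$, let
\[
    \delta_g(A,B) \ := \ g(A) + g(B) - g(A \cup B) - g(A \cap B) \, .
\]
The function $g$ is \Def{submodular} if $\delta_g \ge 0$, and $(A,B)$ is a
\Def{modular pair} of $g$ if $\delta_g(A,B) = 0$. The \Def{base polytope} of a
submodular function is
\[
    B_g \ := \ \{ x \in \R^E : x(E) = g(E), \ x(A) \le g(A) \text{ for all } A
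    \subseteq E \} \, .
\]

\begin{theorem}[Greedy algorithm; \cite{Edmonds},
    {\cite[Section~3.2]{Fujishige}}]\label{thm:greedy}
    Let $g$ be submodular and let $j_1,\dots,j_n$ be an ordering of $E$. The
    \Def{greedy point} $x$ with coordinates
    \[
        x_{j_i} \ = \ g(\{j_1,\dots,j_i\}) - g(\{j_1,\dots,j_{i-1}\})
    \]
    lies in $B_g$, and it maximizes over $B_g$ every linear function $w \in
    \R^E$ with $w_{j_1} \ge \cdots \ge w_{j_n}$.
\end{theorem}

Thus $B_g$ is the convex hull of the greedy points, and the support function of
$B_g$ depends linearly on $g$. For submodular $g,h$ and $\lambda,\mu \ge 0$ this
gives
\begin{equation}\label{eqn:additive}
    B_{\lambda g + \mu h} \ = \ \lambda B_g + \mu B_h \, .
\end{equation}

\begin{lemma}\label{lem:same_pairs}
    If two submodular functions $g$ and $h$ have the same modular pairs, then
    $B_g$ and $B_h$ are normally equivalent.
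\end{lemma}
\begin{proof}
    There are finitely many pairs, and $\delta_g$ is positive wherever
    $\delta_h$ is. So $\lambda g - h$ is submodular for large $\lambda > 0$, and
    $\lambda B_g = B_h + B_{\lambda g - h}$ by~\eqref{eqn:additive}. The same
    holds with $g$ and $h$ exchanged.
\end{proof}

\subsection{Polymatroids and nestohedra}
A \Def{polymatroid} is a submodular function $f$ with $f(A) \le f(B)$ for $A
\subseteq B$. Its base polytope is nonnegative, since $x_j \ge f(E) - f(E
\setminus j)$ on $B_f$. A set $F$ is a \Def{flat} if $f(F \cup j) > f(F)$ for
all $j \notin F$, and $\LF(f)$ is the set of flats. The \Def{closure} of $A$ is
$\ov{A} = \{ j \in E : f(A \cup j) = f(A) \}$. By submodularity, an element that
adds nothing to $f(A)$ adds nothing to the value of any superset of $A$. It
follows that $\ov{A}$ is the smallest flat containing $A$, and that
\begin{equation}\label{eqn:closure}
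    f(C) = f(A) \quad \Longleftrightarrow \quad C \subseteq \ov{A}
    \qquad \text{ for all } C \supseteq A \, .
\end{equation}

In particular, intersections of flats are flats. So $\UC(f)$ is closed under
unions, which makes it a building set. Its \Def{nestohedron} is the Minkowski
sum
\[
    \Delta(\UC(f)) \ := \ \sum_{F \in \LF(f) \setminus \{E\}} y_F \,
    \Delta_{E \setminus F} \, ,
\]
where $\Delta_S = \conv\{e_j : j \in S\}$ and the $y_F$ are arbitrary positive
numbers, fixed from now on. Adding the singletons to the building set, as
in~\cite{Postnikov}, merely translates this polytope.

\section{Modular Pairs and Nestohedra}\label{sec:modular}

Let $f$ and $\varphi$ be as in Theorem~\ref{Ithm:concave}. For a flat $F \neq
E$, set $h_F(A) := 0$ if $A \subseteq F$ and $h_F(A) := 1$ otherwise. The two
functions to be compared are
\[
    g \ := \ \varphi \circ f \qquad \text{ and } \qquad
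    h \ := \ \sum_{F \in \LF(f) \setminus \{E\}} y_F \, h_F \, .
\]

\begin{lemma}\label{lem:pairs}
    The functions $g$, $h_F$, and $h$ are submodular. For both $g$ and $h$, the
    modular pairs are exactly the pairs $(A,B)$ that satisfy~\eqref{eqn:star}.
\end{lemma}
\begin{proof}
    We begin with $g$. Let $a,b,c,d$ be the values of $f$ on $A \cap B$, $A$,
    $B$, $A \cup B$, in this order. Then $a \le b,c \le d$ and $d - c \le b -
    a$, and
    \[
        \delta_g(A,B) \ = \ \bigl(\varphi(b) - \varphi(a)\bigr) -
        \bigl(\varphi(d) - \varphi(c)\bigr) \, .
    \]
    If~\eqref{eqn:star} holds, say $a = b$, then $c = d$ and $\delta_g(A,B) =
    0$. Otherwise $a < b$ and $a < c$, and we claim that $\delta_g(A,B) > 0$.
    This is clear if $c = d$. If $c < d$, then the chord of $\varphi$ over
    $[a,b]$ is strictly steeper than the chord over $[c,d]$, because $a < c$ and
    $b \le d$. Both slopes are positive and $b - a \ge d - c$, so the claim
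    follows.

    As for $h$, the number $\delta_{h_F}(A,B)$ is $1$ if $F$ contains $A \cap B$
    but neither $A$ nor $B$, and it is $0$ otherwise. Hence $\delta_h(A,B) \ge
    0$, with strict inequality exactly if such a flat exists. It exists if and
    only if $\ov{A \cap B}$, the smallest flat containing $A \cap B$, contains
    neither $A$ nor $B$. By~\eqref{eqn:closure}, this says that~\eqref{eqn:star}
    fails.
\end{proof}

Since $\varphi$ is strictly increasing, $g$ is a polymatroid with the same flats
as $f$. Simplicity could now be quoted from the theory of nestohedra, but
Lemma~\ref{lem:pairs} yields it directly.

\begin{prop}\label{prop:simple}
    The polytope $B_g$ is simple.
\end{prop}
\begin{proof}
    The coordinates in $\ov{\emptyset}$ vanish on $B_g$. After deleting them, we
    may assume that $\emptyset$ is a flat and that $E \neq \emptyset$. We have
    $g(A) = g(\ov{A})$, and $x(A) \le x(\ov{A})$ for $x \ge 0$. So $B_g$ is cut
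    out of the hyperplane $x(E) = g(E)$ by the inequalities $x_j \ge 0$ for $j
    \in E$ and $x(F) \le g(F)$ for flats $F \neq \emptyset, E$. It suffices to
    show that, at any $x \in B_g$, the vector $e_E$ and the normals of the tight
    inequalities are linearly independent.

    Call a flat $F$ tight if $x(F) = g(F)$. For two tight flats $F$ and $G$,
    \[
        \delta_g(F,G) \ \le \ x(F) + x(G) - x(F \cup G) - x(F \cap G) \ = \ 0
        \, .
    \]
    By Lemma~\ref{lem:pairs}, $f(F \cap G)$ equals $f(F)$ or $f(G)$. As $F \cap
    G$ is a flat, it equals $F$ or $G$. The tight flats therefore form a chain
    $\emptyset = F_0 \subsetneq F_1 \subsetneq \cdots \subsetneq F_k = E$. Since
    $x(F_i \setminus F_{i-1}) = g(F_i) - g(F_{i-1}) > 0$, there is $j_i \in F_i
    \setminus F_{i-1}$ with $x_{j_i} > 0$. On the coordinates $j_1,\dots,j_k$,
    the vectors $e_{F_1},\dots,e_{F_k}$ form a unitriangular matrix, while all
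    $e_j$ with $x_j = 0$ vanish. Together, these vectors are thus linearly
    independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ithm:concave}]
    The greedy points of $h_F$ are the $e_j$ with $j \notin F$. Hence $B_{h_F} =
    \Delta_{E \setminus F}$, and $B_h = \Delta(\UC(f))$ by~\eqref{eqn:additive}.
    Lemmas~\ref{lem:same_pairs} and~\ref{lem:pairs} show that $B_g$ is normally
    equivalent to $B_h$, and $B_g$ is simple by Proposition~\ref{prop:simple}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ithm:BS}]
    For $B_{\Mf{f}}$, apply Theorem~\ref{Ithm:concave} with $\varphi(t) = 2f(E)t
    - t^2$.

    If $f$ is the rank function of a matroid $M$ of rank $r$, apply it with
    $\varphi(t) = \frac12 t(2r+1-t)$. In any ordering of $E$, the elements at
    which the rank increases form an ordered basis $(b_1,\dots,b_r)$, and every
    ordered basis occurs. The greedy point of $\varphi \circ f$ has the entry
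    $\varphi(i) - \varphi(i-1) = r+1-i$ at $b_i$ and is zero elsewhere. Hence
    $B_{\varphi \circ f} = \Delta(\FlagM_M)$.
\end{proof}

\begin{example}[Permutahedra]
    For $f(A) = |A|$ every set is a flat, and~\eqref{eqn:star} says that $A$ and
    $B$ are comparable. The polytope $B_{\varphi \circ f}$ is the permutahedron
    whose vertices permute the distinct numbers $\varphi(i) - \varphi(i-1)$ for
    $i = 1,\dots,|E|$. For $\varphi(t) = t$ it collapses to a point, so
    concavity alone would not suffice in Theorem~\ref{Ithm:concave}.
\end{example}

\section{Monotone Paths and Pivot Polytopes}\label{sec:paths}

We now return to the two intermediate polytopes of~\cite{BS}. Let $(E,f)$ be a
polymatroid with $r := f(E) > 0$, let
\[
    P_f \ := \ \{ x \in \R^E : x \ge 0, \ x(A) \le f(A) \text{ for all } A
    \subseteq E \} \, ,
\]
and let $\1$ be the linear function $x \mapsto x(E)$. The \Def{monotone path
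polytope}~\cite{Fiber}, in the normalization of~\cite{BS}, is the Minkowski
integral
\[
    \Sigma_\1(P_f) \ := \ 2 \int_0^r \{ x \in P_f : \1(x) = t \} \, dt \, ,
\]
obtained by integrating support functions. The \Def{max-slope pivot rule
polytope}~\cite{Pivot} is
\[
    \Pi_{P_f,\1} \ := \ \sum_{v} \conv \Bigl\{ \frac{u-v}{\1(u-v)} : [u,v]
    \text{ edge of } P_f, \ \1(u) > \1(v) \Bigr\} \, ,
\]
where $v$ runs over the vertices of $P_f$ outside $B_f$. The following
descriptions are due to Black and Sanyal~\cite[Sections~3 and~4]{BS}. We include
proofs for completeness, following theirs for the first statement.

\begin{prop}\label{prop:identify}
    We have $\Sigma_\1(P_f) = B_{\Mf{f}}$, and $\Pi_{P_f,\1} = \Delta(\UC(f))$
    for suitable $y_F > 0$.
\end{prop}
\begin{proof}
    The slice of $P_f$ at height $t$ is the base polytope of the truncation
    $\min(f,t)$, which is again a polymatroid
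    \cite[Section~3.1(d)]{Fujishige}. Support functions of base polytopes are
    linear in the submodular function, so the first statement follows from
    $2\int_0^r \min(f(A),t) \, dt = 2rf(A) - f(A)^2$.

    Let $v$ be a vertex of $P_f$. By submodularity, the sets $A$ with $v(A) =
    f(A)$ are closed under unions. The largest one, $F$, is a flat because
    $v(\ov{F}) \ge v(F) = f(\ov{F})$. For $j \notin F$ we have $v_j = 0$, as
    otherwise $v \pm \varepsilon e_j \in P_f$ for small $\varepsilon > 0$. Apart
    from these constraints $x_j \ge 0$, the inequalities tight at $v$ involve
    only coordinates in $F$. The cone of feasible directions at $v$ is therefore
    a product $C \times \R_{\ge 0}^{E \setminus F}$, with $d(F) \le 0$ for all
    $d \in C$. So the $\1$-increasing edges at $v$ have exactly the directions
    $e_j$ for $j \notin F$. If $v \notin B_f$, that is, if $F \neq E$, then $v$
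    contributes the summand $\Delta_{E \setminus F}$.

    It remains to see that every flat $F$ arises. The face of $P_f$ given by
    $x(F) = f(F)$ and $x(E \setminus F) = 0$ is nonempty by
    Theorem~\ref{thm:greedy}. Any of its vertices $v$ satisfies $v(A) = f(F) <
    f(A)$ for all $A \supsetneq F$, as required.
\end{proof}

Combined with Theorem~\ref{Ithm:BS}, this gives~\cite[Theorem~1]{BS} as well as
the comparison that was the central step of the original proof.

\begin{cor}
    The polytopes $\Sigma_\1(P_f)$ and $\Pi_{P_f,\1}$ are simple and normally
    equivalent. If $f$ is the rank function of a matroid $M$, then both are
    normally equivalent to $\Delta(\FlagM_M)$.
\end{cor}

\end{document}
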